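\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\mdfdefinestyle{box}{innertopmargin=0mm,innerbottommargin=2mm,innerleftmargin=4pt,innerrightmargin=4pt}
\mdfdefinestyle{box2}{backgroundcolor=gray!10,innertopmargin=0mm,innerbottommargin=2mm,innerleftmargin=4pt,innerrightmargin=4pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\Ua}{U_\alpha}
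\newcommand{\Va}{V_\alpha}
\newcommand{\Wa}{W_\alpha}
\newcommand{\Ma}{M_\alpha}
\newcommand{\iso}{W_{\mathrm{iso}}}
\newcommand{\smin}{S_{\mathrm{min}}}

\begin{document}

\title{Graph Matrices: Norm Bounds from the Schur Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the norm bounds for graph matrices due to Ahn, Medarametla, and Potechin, with their constants, their power of the logarithm, and their dependence on the failure probability. In the Fourier basis, multiplication by a graph matrix is described by a deterministic bipartite graph. We sort the edges of this graph into boundedly many classes and bound the norm of each class by the geometric mean of its two maximum degrees. This one count gives both the power of $n$ and the power of $\log n$. The proof enumerates no walks and uses no vertex partitioning, decoupling, matrix concentration inequality, or form of Menger's theorem.

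The same count proves the bounds for generalized graph matrices. With one further observation, it also yields the recent sharp upper bound of Xu, Fu, Qiao, and Tao.
\end{abstract}

\section{Introduction}

\subsection{Background on graph matrices}

A graph matrix $\Ma$ is a random matrix whose entries are polynomials in the edges of a random graph. The polynomials are specified by a small graph $\alpha$, called the shape. These matrices are the building blocks of many average-case lower bounds for the Sum-of-Squares hierarchy, such as the one for planted clique~\cite{BHKKMP}. The basic theorem about them is due to Ahn, Medarametla, and Potechin~\cite{MP,AMP}. It bounds $\norm{\Ma}$ in terms of the smallest set of vertices that separates the left side of $\alpha$ from the right side.

\subsection{Results of this paper}

We give new proofs of the following three results.
\begin{enumerate}
\item The main theorem of \cite{AMP}, in its explicit form \cite[Theorem~6.1]{AMP}. This is Theorem~\ref{thm:main} below. Its whole proof is contained in Sections~\ref{sec:tools} and~\ref{sec:main}, and it treats all shapes at once.
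\item The extension to several vertex types, hyperedges, and general input distributions \cite[Theorem~8.4]{AMP}, again with no loss in the constants. This is Theorem~\ref{thm:general}.
\item The upper bound on $\E\norm{\Ma}$ with the optimal power of $\log n$, from \cite[Theorem~1.3]{XFQT}. This is Theorem~\ref{thm:sharp}.
\end{enumerate}
We do not revisit the matching lower bounds in \cite[Appendix~A]{AMP} and \cite{XFQT}.

\subsection{Comparison with earlier proofs}

The earlier proofs that we know of fall into three groups.
\begin{enumerate}
\item \emph{Constraint graphs.} The proof in \cite{AMP} partitions the ground set, expands a trace power, and counts the equality patterns that contribute. It uses Menger's theorem, an induction on cycles, a lemma for recombining the partitions, and separate reductions for overlapping sides and for isolated vertices. With several vertex types, it also rounds a linear program.

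\item \emph{Accounting along a walk.} Later work \cite{JPRTX,HKPX,KPX,Xu} expands the trace into closed walks and encodes each walk one copy of $\alpha$ at a time. A vertex is charged according to whether its appearance is the first, the last, or an intermediate one, and the intermediate appearances in each copy form a separator. A version of this observation is already in \cite[Appendix~B]{AMP}. Xu, Fu, Qiao, and Tao \cite{XFQT} find the exact power of $\log n$ through a finer, layered count of the terms of the trace expansion.

\item \emph{Iterated matrix inequalities.} Rajendran and Tulsiani \cite{RT} iterate a matrix Efron--Stein inequality. Tulsiani and Wu \cite{TW} decouple and then iterate the matrix Rosenthal inequality. Bandeira, Lucca, Nizi\'c-Nikolac, and van Handel \cite{BLNvH} do the same with the noncommutative Khintchine inequality and its refinements. In these proofs a separator arises from assigning each edge of $\alpha$ to the rows or to the columns. The underlying matrix inequality is taken as given.
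\end{enumerate}

Our proof replaces the analysis of a whole walk by the analysis of a single multiplication, and the only matrix inequality it needs is a one-line consequence of Cauchy--Schwarz. We let $\Ma$ act on vectors of polynomials that involve few vertices. We then classify the terms of this action by which vertices of $\alpha$ are visible in the input monomial and which are visible in the output monomial. Row and column sums bound each class. This classification, and the fact that it gives the full theorem directly, are the contribution of the paper.

Two of the underlying ideas come from elsewhere.
\begin{enumerate}
\item Replacing a random matrix by its multiplication operator on low-degree polynomials is the method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW}. They apply it to linear series and use commutation relations; see also \cite{BKM}. Schmidhuber and Hastings \cite{SH} lift Kikuchi graphs to states consisting of a row and a set of hyperedges, much like our states.
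\item The reason that a separator appears in our count is the same as in the second and third groups above. Our geometric mean of two degrees is the counterpart of dividing the cost of a vertex between its first and last appearances in a walk.
\end{enumerate}
No result from any of these papers is used in our proofs.

\subsection{Notation}

We write $\norm{M}$ and $\norm{M}_F$ for the spectral and Frobenius norms, $\delta_A$ for the standard basis vector with index $A$, and $\triangle$ for symmetric difference. If $H$ is a set of edges, $V(H)$ is the set of their endpoints. In set operations, a tuple stands for the set of its entries. Logarithms are natural and $0^0=1$.

\section{Graph matrices and the main theorem}\label{sec:def}

\subsection{Shapes and graph matrices}

The input is a random graph $G(n,1/2)$, encoded by independent uniform signs $\chi_{\{a,b\}}$ for the pairs $\{a,b\}\subseteq[n]$. For a set $H$ of pairs, let $\chi_H=\prod_{e\in H}\chi_e$. These Fourier characters are orthonormal, and $\chi_H\chi_{H'}=\chi_{H\triangle H'}$.

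\begin{mdframed}[style=box]
\begin{definition}[Shapes and graph matrices \cite{AMP}]
A \emph{shape} $\alpha$ is a simple graph $(V(\alpha),E(\alpha))$ with two tuples $\Ua$ and $\Va$. Each tuple consists of distinct vertices, and the two may overlap. The remaining vertices form the set $\Wa$ of \emph{middle vertices}, and $\iso\subseteq\Wa$ is the set of those that lie on no edge. A \emph{realization} is an injective map $\sigma:V(\alpha)\to[n]$. The \emph{graph matrix} of $\alpha$ is
\begin{equation}\label{eq:def}
\Ma=\sum_{\sigma}\chi_{\sigma(E(\alpha))}\,\delta_{\sigma(\Ua)}\delta_{\sigma(\Va)}^\top .
\end{equation}
Its rows and columns are indexed by tuples of distinct elements of $[n]$, of lengths $|\Ua|$ and $|\Va|$ respectively.
\end{definition}
\end{mdframed}

\subsection{The norm bound}

A \emph{vertex separator} is a set of vertices that meets every path from $\Ua$ to $\Va$, including paths of length zero. Let $s$ be the minimum size of a vertex separator and let $k=|V(\alpha)|$. We set
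\[
\Lambda=n^{\frac12(k+|\iso|-s)},\qquad
C=|\Wa|-|\iso|+s-|\Ua\cap\Va|,\qquad
D=k-|\iso|-|\Ua\cap\Va| .
\]
The set $\Ua$ is a separator, and every separator contains $\Ua\cap\Va$. Therefore
\begin{equation}\label{eq:CD}
|\Wa\setminus\iso|\le C\le D .
\end{equation}
We will also use the identity
\begin{equation}\label{eq:UV}
|\Ua|+|\Va|=k-|\Wa|+|\Ua\cap\Va| .
\end{equation}

\begin{mdframed}[style=box2]
\begin{theorem}[Informal; \cite{AMP}]\label{thm:informal}
For every fixed shape $\alpha$, with high probability $\norm{\Ma}=O\big(\Lambda(\log n)^{C/2}\big)$.
\end{theorem}
\end{mdframed}

\paragraph{Plan of the proof.}
Section~\ref{sec:tools} reduces the problem to bounding the norm of a deterministic graph. Section~\ref{sec:wigner}, which can be skipped, bounds this norm when $\alpha$ is a single edge. Section~\ref{sec:main} gives the formal statement of Theorem~\ref{thm:informal} and proves it.

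\section{Power iteration and the Fourier graph}\label{sec:tools}

\subsection{The Schur test}

We will work with bipartite multigraphs whose two sides are called rows and columns. To avoid confusion with the edges of $\alpha$, we call their edges \emph{links}. We identify such a multigraph $\Gamma$ with the matrix whose $(r,c)$ entry is the number of links between $r$ and $c$.

\begin{lemma}[Schur test]\label{lem:schur}
If every row of $\Gamma$ meets at most $a$ links and every column meets at most $b$ links, then $\norm{\Gamma}\le\sqrt{ab}$. The same holds if the links are counted with arbitrary signs.
\end{lemma}
\begin{proof}
For unit vectors $y,z$, and with sums over all links $rc$, we have
\[
\sum|y_rz_c|\le\Big(\sum y_r^2\Big)^{1/2}\Big(\sum z_c^2\Big)^{1/2}\le\sqrt{ab}.\qedhere
\]
\end{proof}

\subsection{The Fourier graph}

Consider vectors whose coordinates are functions of the input, with the inner product $\E\langle f,g\rangle$. The vectors $\chi_H\delta_A$ form an orthonormal basis, and by \eqref{eq:def},
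\[
\Ma(\chi_{H'}\delta_B)=\sum_{\sigma:\ \sigma(\Va)=B}\chi_{H'\triangle\sigma(E(\alpha))}\,\delta_{\sigma(\Ua)} .
\]
So in this basis, multiplication by $\Ma$ is given by the following deterministic matrix $\Gamma$. Multiplication by $\Ma^\top$ is given by $\Gamma^\top$.

\begin{mdframed}[style=box]
\begin{definition}[Fourier graph]
The rows of $\Gamma$ are the pairs $(A,H)$ and its columns are the pairs $(B,H')$. Here $A$ is a row index of $\Ma$, $B$ is a column index, and $H,H'\subseteq\binom{[n]}2$. We put one link between $(A,H)$ and $(B,H')$ for every realization $\sigma$ with
\[
\sigma(\Ua)=A,\qquad\sigma(\Va)=B,\qquad\sigma(E(\alpha))=H\triangle H' .
\]
The \emph{level} of a row $(A,H)$ is $|V(H)\setminus A|$, and likewise for a column. We write $\Gamma_d$ for the restriction of $\Gamma$ to the rows and columns of level at most $d$.
\end{definition}
\end{mdframed}

Note that a link is determined by its realization and either one of its ends.

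\begin{mdframed}[style=box]
\begin{lemma}[Power iteration]\label{lem:power}
For every integer $q\ge1$,
\[
\E\norm{\Ma}^{2q}\le\E\norm{\Ma}_F^2\cdot\prod_{j=2}^q\norm{\Gamma_{jD}}^2 .
\]
\end{lemma}
\end{mdframed}
\begin{proof}
Across a link, $V(H)$ and $V(H')$ agree outside the set $Z=\sigma(V(\alpha)\setminus\iso)$. This set contains $A$ and $B$, and $|Z\setminus A|,|Z\setminus B|\le D$. Hence the levels of the two ends differ by at most $D$.

Let $M_1=\Ma$, $M_2=\Ma^\top M_1$, $M_3=\Ma M_2$, and so on. Each column of $M_j$ is obtained from a basis vector $\chi_\emptyset\delta_B$ of level $0$ by $j$ multiplications, so its expansion uses only levels at most $jD$. Thus the $j$-th multiplication acts on it through $\Gamma_{jD}$ or $\Gamma_{jD}^\top$. Summing over the columns gives
\[
\E\norm{M_j}_F^2\le\norm{\Gamma_{jD}}^2\,\E\norm{M_{j-1}}_F^2 .
\]
Finally, the singular value decomposition shows that $\norm{\Ma}^q=\norm{M_q}\le\norm{M_q}_F$.
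\end{proof}

\section{Warm-up: A single edge}\label{sec:wigner}

Let $\alpha$ be one edge from $\Ua=(u)$ to $\Va=(v)$, so that $\Ma$ is the $\pm1$ Wigner matrix with zero diagonal. A link joins $(a,H)$ to $(b,H')$ when $H$ and $H'$ differ exactly in the edge $\{a,b\}$. The links of $\Gamma_d$ are of three kinds.
\begin{enumerate}
\item $a\notin V(H')$. A column $(b,H')$ meets at most $n$ such links. A row $(a,H)$ meets at most one, because $b$ must be the only neighbor of $a$ in $H$.
\item $b\notin V(H)$. The same bounds hold with rows and columns exchanged.
\item $a\in V(H')$ and $b\in V(H)$. Every row and every column meets at most $d$ such links.
\end{enumerate}
The Schur test gives $\norm{\Gamma_d}\le2\sqrt n+d$. By Lemma~\ref{lem:power}, $\E\norm{\Ma}^{2q}\le n^2(2\sqrt n+2q)^{2q-2}$. Taking $q=\lceil\log^2n\rceil$ recovers the sharp bound $\norm{\Ma}\le(2+o(1))\sqrt n$ with high probability \cite{FK}.

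For the main theorem a cruder count is enough. In the first case we would only use that $b\in V(H)$, which leaves at most $d$ choices.

\section{Proving the main theorem (Theorem~\ref{thm:informal})}\label{sec:main}

\begin{mdframed}[style=box2]
\begin{theorem}[{Formal statement; \cite[Theorem~6.1]{AMP}}]\label{thm:main}
Let $\alpha$ be any shape.
\begin{enumerate}
\item If $C>0$, then for all $\epsilon\in(0,1)$,
\[
\pP\left[\norm{\Ma}\ge\left(6e\left\lceil\frac{\log(n^s/\epsilon)}{3C}\right\rceil\right)^{C/2}(2D)^D\,n^{\frac12(k+|\iso|-s)}\right]\le\epsilon .
\]
\item For every input, $\norm{\Ma}\le n^{\frac12(k+|\Wa|-|\Ua\cap\Va|)}$.
\end{enumerate}
\end{theorem}
\end{mdframed}

When $C=0$, the second bound equals $\Lambda$. So Theorem~\ref{thm:informal} follows for all shapes.

\subsection{The norm of the Fourier graph}

\begin{definition}[Separations]
A \emph{separation} of $\alpha$ is a pair of sets $L\supseteq\Ua$ and $R\supseteq\Va$ such that $L\cup R=V(\alpha)\setminus\iso$ and every edge of $\alpha$ is contained in $L$ or in $R$.
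\end{definition}

\begin{proposition}\label{prop:sep}
There are at most $3^D$ separations. For each of them, $L\cap R$ is a vertex separator.
\end{proposition}
\begin{proof}
Each of the $D$ vertices outside $\iso\cup(\Ua\cap\Va)$ lies in $L$ only, in $R$ only, or in both. This gives the first claim. For the second, take a path from $\Ua$ to $\Va$ and consider its first vertex in $R$. Either this vertex starts the path, or it is reached by an edge that is not contained in $R$. In both cases it lies in $L$.
\end{proof}

\begin{mdframed}[style=box]
\begin{lemma}[Main lemma]\label{lem:main}
For every integer $d\ge1$, we have $\norm{\Gamma_d}\le3^Dd^{C/2}\Lambda$.
\end{lemma}
\end{mdframed}
\begin{proof}
No level exceeds $n$, so we may assume that $d\le n$. To a link between $(A,H)$ and $(B,H')$ with realization $\sigma$, assign the sets
\[
L=\{v\notin\iso:\sigma(v)\in A\cup V(H)\},\qquad
R=\{v\notin\iso:\sigma(v)\in B\cup V(H')\}.
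\]
Every edge of $\sigma(E(\alpha))=H\triangle H'$ belongs to $H$ or to $H'$, so $(L,R)$ is a separation. Let $\Gamma_d^{L,R}$ consist of the links of $\Gamma_d$ that are assigned $(L,R)$.

Fix a row $(A,H)$, and count the links of $\Gamma_d^{L,R}$ at this row by choosing $\sigma$. Its values on $\Ua$ are given by $A$. Its values on $L\setminus\Ua$ lie in $V(H)\setminus A$, which has at most $d$ elements. Its other values lie in $[n]$. So the row meets at most $d^{|L|-|\Ua|}n^{k-|L|}$ links. In the same way, a column meets at most $d^{|R|-|\Va|}n^{k-|R|}$ links.

Now apply the Schur test. Using $|L|+|R|=k-|\iso|+|L\cap R|$ and \eqref{eq:UV}, we get
\begin{equation}\label{eq:class}
\big\lVert\Gamma_d^{L,R}\big\rVert^2\le d^{|L|+|R|-|\Ua|-|\Va|}\,n^{2k-|L|-|R|}
=d^C\Lambda^2\left(\frac dn\right)^{|L\cap R|-s}.
\end{equation}
By Proposition~\ref{prop:sep}, the last factor is at most $1$ and there are at most $3^D$ classes. The triangle inequality finishes the proof.
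\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the probabilistic bound]
By orthonormality, $\E\norm{\Ma}_F^2$ is the number of pairs $\sigma,\sigma'$ that agree on $\Ua\cup\Va$ and satisfy $\sigma(E(\alpha))=\sigma'(E(\alpha))$. Two such realizations map $\Wa\setminus\iso$ onto the same set. With \eqref{eq:CD}, this gives
\begin{equation}\label{eq:frob}
\E\norm{\Ma}_F^2\le n^k\cdot|\Wa\setminus\iso|!\cdot n^{|\iso|}\le n^sD^C\Lambda^2 .
\end{equation}
Lemmas~\ref{lem:power} and~\ref{lem:main} now show that for every $q\ge1$,
\begin{equation}\label{eq:moment}
\E\norm{\Ma}^{2q}\le n^s\,(q!)^C\big(3^DD^{C/2}\Lambda\big)^{2q}.
\end{equation}

It remains to match the constants. Take $q=3\lceil\log(n^s/\epsilon)/(3C)\rceil\ge3$, so that the threshold in the theorem is $\theta=(2eq)^{C/2}(2D)^D\Lambda$. The AM--GM inequality gives $q!\le((q+1)/2)^q\le(2q/3)^q$. Since $1\le C\le D$, we also have
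\[
3^D(D/3)^{C/2}\le(2D)^D .
\]
Indeed, for $D=1$ this reads $\sqrt3\le2$, and for $D\ge2$ we have $(D/3)^{C/2}\le(2D/3)^{C/2}\le(2D/3)^D$. Hence \eqref{eq:moment} implies
\[
\E\norm{\Ma}^{2q}\le n^se^{-qC}\theta^{2q}\le\epsilon\,\theta^{2q},
\]
and Markov's inequality gives the result.
\end{proof}

\begin{proof}[Proof of the deterministic bound]
Treat the terms of \eqref{eq:def} as signed links. A row of $\Ma$ meets at most $n^{k-|\Ua|}$ of them and a column meets at most $n^{k-|\Va|}$. The bound follows from the Schur test and \eqref{eq:UV}.
\end{proof}

\section{Extension to generalized graph matrices}\label{sec:general}

\subsection{Generalized definitions and the norm bound}

We recall the setting of \cite[Section~7]{AMP}.
\begin{enumerate}
\item There are disjoint finite ground sets $N_1,\dots,N_t$ of indices. Every vertex of $\alpha$ has a type $i\in[t]$, and a realization is an injective map that sends vertices of type $i$ into $N_i$.
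\item The input consists of independent variables $x_F$, one for each set $F$ of indices. They have a common distribution $\Omega$ with finite moments and orthonormal polynomials $h_0=1,h_1,h_2,\dots$.
\item The edges of $\alpha$ are distinct nonempty sets of vertices. Each edge $e$ carries a label $l_e\ge1$, so that $h_{l_e}$ has mean zero. Consecutive vertices of a path must lie in a common edge.
\end{enumerate}
The matrix $\Ma$ is defined by \eqref{eq:def}, with $\chi_{\sigma(E(\alpha))}$ replaced by
\[
X_\sigma=\prod_{e\in E(\alpha)}h_{l_e}(x_{\sigma(e)}).
\]
In \cite{AMP} the entries of $\Ua$ and $\Va$ may also carry powers. These only rename the rows and columns, so we omit them.

For $Y\subseteq V(\alpha)$, let $N(Y)$ be the product over $v\in Y$ of the size of the ground set of $v$; this is $n^{w(Y)}$ in the notation of \cite{AMP}. Let $\smin$ be a vertex separator that minimizes $N$. Let $m_i$ be the number of vertices of type $i$ outside $\Ua\cap\Va$. In this section we set
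\[
m=\sum_im_i,\qquad\kappa=\prod_im_i^{m_i},\qquad
\Lambda^2=\frac{N(V(\alpha))N(\iso)}{N(\smin)},\qquad
\mu_q=\prod_{e\in E(\alpha)}\norm{h_{l_e}}_{L^{2q}(\Omega)} .
\]
By independence, $\norm{X_\sigma}_{L^{2q}}=\mu_q$ for every $\sigma$.

\begin{mdframed}[style=box2]
\begin{theorem}[Generalized graph matrices]\label{thm:general}
For every generalized shape $\alpha$, every integer $q\ge1$, and every $\epsilon>0$, with probability at least $1-\epsilon$,
\[
\norm{\Ma}\le\kappa\,\Lambda\,(2q)^m\mu_q\left(\frac{N(\smin)}{\epsilon}\right)^{1/(2q)} .
\]
\end{theorem}
\end{mdframed}

\begin{remark}
The bound in \cite[Theorem~8.4]{AMP} is the minimum over $q\ge3$ of twice this expression, with $\prod_eh^+_{l_e}(B_\Omega(2ql_e))$ in place of $\mu_q$. There $B_\Omega$ is a nondecreasing function with $|\E x^j|\le B_\Omega(j)^j$, and $h_l^+$ is $h_l$ with its coefficients replaced by their absolute values. Minkowski's inequality gives $\norm{h_l}_{L^{2q}}\le h_l^+(B_\Omega(2ql))$. So Theorem~\ref{thm:general}, applied with the minimizing $q$, implies that bound.
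\end{remark}

\subsection{Proof of Theorem~\ref{thm:general}}

The count in Lemma~\ref{lem:main} only used the set of indices that a character involves. We therefore replace the Fourier expansion by a Hoeffding decomposition \cite{Hoeffding} with respect to the indices.

For an index $a$, let $\E_a$ integrate out all the variables $x_F$ with $a\in F$. These operators commute, are orthogonal projections on $L^2$, and are contractions on every $L^p$. For a random vector $f$, a coordinate $A$, and a set of indices $T\supseteq A$, define
\[
P_{A,T}=\prod_{a\in T\setminus A}(1-\E_a)\prod_{a\notin T}\E_a,\qquad
f_{A,T}=P_{A,T}f(A),\qquad
\tnorm{f}_p^2=\sum_{A,T}\norm{f_{A,T}}_{L^p}^2 .
\]
For fixed $A$, the $P_{A,T}$ are mutually orthogonal projections that sum to the identity. In particular, $\tnorm f_2^2=\E\langle f,f\rangle$. Call $(A,T)$ \emph{$j$-small} if $|(T\setminus A)\cap N_i|\le jm_i$ for all $i$. Call $f$ $j$-small if $f_{A,T}=0$ for all pairs $(A,T)$ that are not $j$-small.

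\begin{lemma}\label{lem:general}
Let $2\le j\le q$. If $f$ is $(j-1)$-small, then $\Ma f$ is $j$-small and
\[
\tnorm{\Ma f}_{2q/j}\le(4j)^m\kappa\mu_q\Lambda\,\tnorm f_{2q/(j-1)} .
\]
\end{lemma}
\begin{proof}
Writing $B=\sigma(\Va)$, we have
\[
(\Ma f)_{A,T}=\sum_{\sigma:\ \sigma(\Ua)=A}\ \sum_{T'\supseteq B}P_{A,T}(X_\sigma f_{B,T'}).
\]
Put a link between $(A,T)$ and $(B,T')$ for each nonzero term. Given a link, let $g=X_\sigma f_{B,T'}$ and $Z=\sigma(V(\alpha)\setminus\iso)$. Define $L$ and $R$ by $\sigma(L)=T\cap Z$ and $\sigma(R)=T'\cap Z$. We make three observations.
\begin{enumerate}
\item For $a\notin Z$, the operator $\E_a$ commutes with multiplication by $X_\sigma$. So $\E_ag=0$ if $a\in T'$, and $\E_ag=g$ otherwise. Since $P_{A,T}g\ne0$, it follows that $T\setminus Z=T'\setminus Z$. Hence $(A,T)$ is $j$-small, and the link is determined by $\sigma$, $L$, $R$, and either end.

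\item If an edge $e$ is not contained in $R$, then $f_{B,T'}$ does not depend on $x_{\sigma(e)}$. As $h_{l_e}$ has mean zero, $\E_ag=0$ for all $a\in\sigma(e)$. This forces $e\subseteq L$. Hence $(L,R)$ is a separation.

\item The factor $1-\E_a$ of $P_{A,T}$ fixes $g$ if $a\notin Z$, by the first observation. It also fixes $g$ if $a=\sigma(v)$ with $v\in L\setminus(R\cup\Ua)$, by the second, since such a $v$ lies on an edge that is not contained in $R$. Each remaining factor $1-\E_a$ has norm at most $2$. So H\"older's inequality gives
\[
\norm{P_{A,T}\,g}_{L^{2q/j}}\le2^{|(L\cap R)\setminus\Ua|}\,\mu_q\norm{f_{B,T'}}_{L^{2q/(j-1)}} .
\]
\end{enumerate}
Now count the links with a given $(L,R)$ as in Lemma~\ref{lem:main}, with $jm_i$ in place of $d$ for a vertex of type $i$. A row meets at most $j^m\kappa N(V(\alpha)\setminus L)$ of them, and a column meets at most $j^m\kappa N(V(\alpha)\setminus R)$. The proof of Proposition~\ref{prop:sep} applies unchanged, so
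\[
N(V(\alpha)\setminus L)\,N(V(\alpha)\setminus R)=\frac{N(V(\alpha))N(\iso)}{N(L\cap R)}\le\Lambda^2 .
\]
By the Schur test, the matrix of this class has norm at most $j^m\kappa\Lambda$. Apply this matrix to the vector of norms $\norm{f_{B,T'}}_{L^{2q/(j-1)}}$, and sum over the classes using the third observation. The lemma follows because $\sum_{(L,R)}2^{|(L\cap R)\setminus\Ua|}\le(1+1+2)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $P_{A,T}X_\sigma=X_\sigma$ for $A=\sigma(\Ua)$ and $T=A\cup\bigcup_e\sigma(e)$. So the columns of $\Ma$ are $1$-small. The triple $(A,B,T)$ determines the set $\sigma(\Wa\setminus\iso)=T\setminus(A\cup B)$, and therefore arises from at most $\kappa N(\iso)$ realizations. There are at most $N(V(\alpha))$ realizations in total. Hence
\[
\sum_B\tnorm{\Ma\delta_B}_{2q}^2\le\mu_q^2\,\kappa N(\iso)N(V(\alpha))\le N(\smin)(\kappa\mu_q\Lambda)^2 .
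\]
Define $M_j$ as in the proof of Lemma~\ref{lem:power}. Exchanging $\Ua$ and $\Va$ shows that Lemma~\ref{lem:general} also holds for $\Ma^\top$. Applying it to each column for $j=2,\dots,q$, we obtain
\[
\E\norm{\Ma}^{2q}\le\E\norm{M_q}_F^2\le N(\smin)\,(\kappa\mu_q\Lambda)^{2q}\,(4^{q-1}q!)^{2m}.
\]
The AM--GM inequality gives $(q-1)!\le(q/2)^{q-1}$, so $4^{q-1}q!\le(2q)^q$. Markov's inequality completes the proof.
\end{proof}

\section{Application: The sharp power of the logarithm}\label{sec:sharp}

We return to the setting of Section~\ref{sec:def}. The warm-up used one fact that Lemma~\ref{lem:main} ignores: an index that is absent from $H'$ has few neighbors in $H$. This fact plays the role of the forced return steps of F\"uredi and Koml\'os \cite{FK}. It is all that we need to remove the unnecessary logarithms.

\begin{definition}[Active components \cite{XFQT}]
Let $S$ be a vertex separator. A component of $\alpha-S$ is \emph{active} if it has a neighbor in $S$ and contains no vertex of $\Ua\cup\Va$. Let $a_*$ be the largest number of active components over all separators of size $s$.
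\end{definition}

\begin{mdframed}[style=box2]
\begin{theorem}[{Upper bound in \cite[Theorem~1.3]{XFQT}}]\label{thm:sharp}
For every fixed shape $\alpha$, we have $\E\norm{\Ma}=O\big(\Lambda(\log n)^{a_*/2}\big)$.
\end{theorem}
\end{mdframed}

\begin{proof}
Suppose first that every component of $\alpha$ meets $\Ua\cup\Va$. By the deterministic bound, we may assume that $C>0$. Let $q=\lceil\log n\rceil$ and $d=qD$, and take $n$ large enough that $d^{C+1}\le n$. By \eqref{eq:class}, every class with $|L\cap R|>s$ has norm at most $\Lambda$.

Now let $S=L\cap R$ have size $s$. Each component of $\alpha-S$ lies in $L\setminus R$ or in $R\setminus L$. Let $a_L$ and $a_R$ be the numbers of active components of these two kinds, so that $a_L+a_R\le a_*$. We count the links at a row $(A,H)$ again, using the following facts.
\begin{enumerate}
\item If $v\in L\setminus R$, then $\sigma(v)\notin V(H')$. So $H$ and $\sigma(E(\alpha))$ have the same edges at $\sigma(v)$. Once $\sigma(v)$ is known, there are fewer than $k$ choices for the value of $\sigma$ at each neighbor of $v$.
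\item A component inside $L\setminus R$ misses $\Va$, so it meets $\Ua$ or is active. In the first case, $A$ gives the value of $\sigma$ at one of its vertices. In the second case, there are at most $d$ choices for the value at a fixed vertex of the component.
\item Every $v\in S\setminus\Ua$ has a neighbor in $L\setminus R$. Otherwise $(L\setminus\{v\},R)$ would be a separation, and $S\setminus\{v\}$ would be a smaller separator.
\end{enumerate}
Together these leave at most $k^kd^{a_L}$ choices for $\sigma$ on $L$. So a row meets at most $k^kd^{a_L}n^{k-|L|}$ links, and likewise a column meets at most $k^kd^{a_R}n^{k-|R|}$. The Schur test gives $\norm{\Gamma_d}\le\beta$, where $\beta=3^Dk^kd^{a_*/2}\Lambda$. Each $\Gamma_{jD}$ with $j\le q$ is a submatrix of $\Gamma_d$. Lemma~\ref{lem:power} and \eqref{eq:frob} therefore give
\[
\E\norm{\Ma}\le\big(\E\norm{\Ma}^{2q}\big)^{1/(2q)}\le(n^sD^C)^{1/(2q)}\beta=O(\beta).
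\]

For a general shape, let $\alpha_0$ be the union of the components that miss $\Ua\cup\Va$, and let $\alpha_1$ be the rest. Then $\Lambda=\Lambda(\alpha_0)\Lambda(\alpha_1)$, and $\alpha_1$ has the same $a_*$ as $\alpha$. Split $[n]$ into sets $I_0$ and $I_1$ by independent fair coin flips. Averaging over the split, we have
\[
\Ma=2^k\,\E_{I_0,I_1}\big[M_{\alpha_0}[I_0]\,M_{\alpha_1}[I_1]\big],
\]
where $M_{\alpha_i}[I_i]$ is the sum \eqref{eq:def} over the realizations of $\alpha_i$ with values in $I_i$. For a fixed split, the two factors are independent. The first is a scalar, whose expected absolute value is $O(\Lambda(\alpha_0))$ by \eqref{eq:frob}. The second is covered by the case above.
\end{proof}

\section{Conclusion and open questions}

Each bound in this paper came from the maximum degrees of one deterministic graph, after its links were sorted by separation. For a single edge, this count even gives the correct leading constant. It would be interesting to know whether a weighted Schur test gives the correct constant for every shape with $a_*=0$ whose components all meet $\Ua\cup\Va$. Another question is whether the method extends to very sparse inputs, where the known bounds \cite{KPX} require discarding atypical parts of the random graph.

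\end{document}
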